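\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\e}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\rad}{\mathrm{rad}}

\title[Optimal Strichartz estimates on the Heisenberg group]{The optimal range of the anisotropic Strichartz estimates on the Heisenberg group}
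\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all pairs $(p,q)$, endpoints included, for which the Schr\"odinger and wave equations on the Heisenberg group $\HH^d$ satisfy the scale invariant Strichartz estimate in $L^\infty_sL^q_tL^p_Y$ introduced by Bahouri, Barilari and Gallagher. We do so both for arbitrary and for radial data. The four ranges are different, and each contains exponents $p<2$. For the Schr\"odinger equation with arbitrary data, the condition $p\le q$ is necessary and the only estimate without loss of derivatives is the endpoint $p=q=2$. For radial data there is a segment of such estimates. The endpoint follows from a restriction theorem that needs no symmetry and also yields a uniform resolvent estimate.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Strichartz estimates}
On $\R^n$, a solution of the free Schr\"odinger equation satisfies
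\[
\|u\|_{L^q(\R,L^p(\R^n))}\le C\|u_0\|_{L^2(\R^n)},\qquad \frac2q+\frac np=\frac n2,\quad q\ge2,\quad (n,q,p)\ne(2,2,\infty).
\]
Strichartz \cite{Str} obtained the case $p=q$ from a Fourier restriction theorem. The general case comes from the decay of the solution in $L^\infty$, see \cite{KT}. On the Heisenberg group there is no such decay. Bahouri, G\'erard and Xu \cite{BGX} found solutions of the Schr\"odinger equation that are simply translated along the center. They also showed that the wave equation only disperses at the rate $|t|^{-1/2}$.

Bahouri, Barilari and Gallagher \cite{BBG} discovered that global estimates survive if the supremum in the central variable $s$ is taken last. Building on M\"uller's restriction theorem \cite{Mu}, they estimated radial solutions of both equations in $L^\infty_sL^q_tL^p_Y$, where $Y$ is the horizontal variable, under the condition $2\le p\le q$. Barilari and Flynn \cite{BF} removed the radial assumption for $2<p\le q<\infty$ and extended the result to $H$-type groups. For $q=\infty$ they obtained estimates with Besov data, and they pointed out that the pair $(\infty,\infty)$ must be excluded for Sobolev data. Their method does not reach $p=2$ on $\HH^d$, and they describe the conditions $p>2$ and $p\le q$ as coming from technical points of the proof. Related results include the local estimates of \cite{BG}, the weighted resolvent and smoothing estimates of \cite{FMRS}, and the estimates of \cite{BuL} for Baouendi--Grushin operators.

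It is asked in \cite{BBG} whether the condition $p\ge2$ can be relaxed, and for which pairs an estimate holds without loss of derivatives. In this paper we answer both questions by finding the exact range of exponents.

\subsection{Basic facts about the Heisenberg group}
We write $\HH^d=\R^{2d}\times\R$, with points $(Y,s)=(y,\eta,s)$ and product
\[
(Y,s)\cdot(Y',s')=(Y+Y',s+s'+2\,Y\wedge Y'),\qquad Y\wedge Y'=\eta\cdot y'-\eta'\cdot y .
\]
The dilations are $\delta_N(Y,s)=(NY,N^2s)$ and the homogeneous dimension is $Q=2d+2$. The horizontal gradient $\nabla_\HH$ consists of the left invariant fields $\cX_j=\partial_{y_j}+2\eta_j\partial_s$ and $\Xi_j=\partial_{\eta_j}-2y_j\partial_s$. We set
\[
\cL=-\Delta_\HH=-\sum_{j=1}^d(\cX_j^2+\Xi_j^2)=-\Delta_Y-4\Omega\partial_s-4|Y|^2\partial_s^2,
\qquad \Omega=\eta\cdot\nabla_y-y\cdot\nabla_\eta .
\]
A function is \emph{radial} if it depends only on $(|Y|,s)$.

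By the \emph{spectrum} of $f\in L^2(\HH^d)$ we mean the support of its spectral measure for $\cL$. Let $\cE$ be the space of functions whose spectrum is a compact subset of $(0,\infty)$. These functions are smooth and bounded. The space $\dot H^\sigma$ is the completion of $\cE$ for the norm $\|\cL^{\sigma/2}f\|_{L^2}$. Estimates are proved for data in $\cE$ and extend by density. We study
\[
(S_\HH)\ \begin{cases} i\partial_tu-\Delta_\HH u=f\\ u_{|t=0}=u_0,\end{cases}
\qquad\qquad
(W_\HH)\ \begin{cases} \partial_t^2u-\Delta_\HH u=f\\ (u,\partial_tu)_{|t=0}=(u_0,u_1).\end{cases}
\]
The solutions of $(S_\HH)$ found in \cite{BGX} have the form $u_0(Y,s+4td)$. Their $L^q_tL^p_Y$ norm does not depend on $s$, so no finite exponent in $s$ is possible for this equation.

\subsection{Statements of the results}
Throughout the paper $d\ge1$ and $1\le p,q\le\infty$, and we write
\[
\beta=\frac{2d}p-d,\qquad p_d=\frac{4d}{2d+1}.
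\]
Thus $p<2$ means $\beta>0$, and $p>p_d$ means $\beta<1/2$.

\begin{theorem}\label{thS}
Let $\sigma=\frac Q2-\frac2q-\frac{2d}p$. The estimate
\begin{equation}\label{estS}
\|u\|_{L^\infty_sL^q_tL^p_Y}\le C\big(\|u_0\|_{\dot H^\sigma}+\|f\|_{L^1(\R,\dot H^\sigma)}\big)
\end{equation}
holds for all solutions of $(S_\HH)$ if and only if $(p,q)$ belongs to
\[
\cA^{S}=\big\{2\le p\le q,\ p<\infty\big\}\cup\Big\{p<2<q<\infty,\ \beta+\frac1q<\frac12\Big\}.
\]
It holds for all radial solutions if and only if $(p,q)$ belongs to
\[
\cA^{S}_\rad=\big([2,\infty]^2\setminus\{(\infty,\infty)\}\big)\cup\Big\{p_d<p<2<q<\infty,\ \beta+\frac1q<\frac34\Big\}.
\]
\end{theorem}

\begin{remark}
We list some consequences.
\begin{itemize}
\item For arbitrary data, the only admissible pair with $\sigma=0$ is $(2,2)$.
\item For radial data, the admissible pairs with $\sigma=0$ are exactly those with $\frac2q+\frac{2d}p=\frac Q2$ and $2\le q<4$. Every $\sigma\in(-\frac14,0)$ also occurs, so radial solutions can even gain derivatives.
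\item The condition $p\le q$ of \cite{BBG,BF} is necessary for arbitrary data and superfluous for radial data.
\item If $\sigma\ge0$, scaling shows that \eqref{estS} is equivalent to the same estimate with the inhomogeneous space $H^\sigma$ used in \cite{BBG,BF}.
\end{itemize}
\end{remark}

For the wave equation the ranges are larger.

\begin{theorem}\label{thW}
Let $\sigma=\frac Q2-\frac1q-\frac{2d}p$. The estimate
\[
\|u\|_{L^\infty_sL^q_tL^p_Y}\le C\big(\|u_0\|_{\dot H^\sigma}+\|u_1\|_{\dot H^{\sigma-1}}+\|f\|_{L^1(\R,\dot H^{\sigma-1})}\big)
\]
holds for all solutions of $(W_\HH)$ if and only if $(p,q)$ belongs to
\[
\cA^{W}=\Big\{p\ge2,\ \frac2q\le\frac12+\frac1p,\ (p,q)\neq(\infty,\infty)\Big\}\cup\Big\{p<2<q<\infty,\ \beta+\frac1q\le\frac12\Big\}.
\]
It holds for all radial solutions if and only if $(p,q)$ belongs to
\[
\cA^{W}_\rad=\big([2,\infty]^2\setminus\{(\infty,\infty)\}\big)\cup\Big\{p_d<p<2<q<\infty,\ \beta+\frac1q\le\frac34\Big\}.
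\]
\end{theorem}

At the endpoint $p=q=2$, the source term may also be measured in the dual norm.

\begin{theorem}\label{thR}
There is a constant $C$ such that, for all $z\in\C\setminus[0,\infty)$ and all $f\in L^2\cap L^1_sL^2_Y$,
\begin{equation}\label{res}
\|(\cL-z)^{-1}f\|_{L^\infty_sL^2_Y}\le C\|f\|_{L^1_sL^2_Y}.
\end{equation}
Moreover the solutions of $(S_\HH)$ satisfy
\begin{equation}\label{double}
\|u\|_{L^\infty_sL^2_tL^2_Y}\le C\big(\|u_0\|_{L^2}+\|f\|_{L^1_sL^2_tL^2_Y}\big).
\end{equation}
\end{theorem}

Estimate \eqref{double} is a counterpart of the Euclidean smoothing estimates of Kenig, Ponce and Vega \cite{KPV}.

The difficulty at $p=2$ is that the spectral measure of $\cL$ is a sum of projectors with weights $(2k+d)^{-1}$, which are not summable. For radial functions, M\"uller overcame this with an almost orthogonality property of the Laguerre functions of type $d-1$. Arbitrary data involve Laguerre functions of unbounded type. We show that the moduli of their \emph{Mellin transforms} are almost orthogonal, uniformly in the type. The exponents $p<2$ then come from weighted estimates. These hold because the hyperplane $\{s=0\}$ becomes more and more transverse to the horizontal distribution as $|Y|\to\infty$.

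\subsection{Layout}
Section \ref{secF} collects facts on the spectral theory of $\cL$ and on traces. The restriction theorem is proved in Section \ref{secR}. The estimates of Theorems \ref{thS} and \ref{thW} are proved in Section \ref{secP}, and their optimality in Section \ref{secO}. That section also shows that M\"uller's radial theorem does not extend to $p_d\le p<2$, which answers another question of \cite{BBG}. Appendix \ref{appA} contains the almost orthogonality lemma. Appendix \ref{appB} treats source terms and Theorem \ref{thR}.

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $d$ and the exponents, and $A\approx B$ if $A\lesssim B\lesssim A$. We set $\cC_R=\{Y\in\R^{2d}: R\le|Y|<2R\}$.

\section{Fourier analysis on $\HH^d$}\label{secF}

The formulas for Hermite and Laguerre functions used in this section can be found in \cite{Th} and \cite[Section 3]{BBG}.

\subsection{The spectral decomposition}\label{sectors}
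The Fourier transform in $s$ turns $\cL$ into the family of operators
\[
\cL_\lam=-\Delta_Y+4\lam^2|Y|^2-4i\lam\Omega\quad\text{on }L^2(\R^{2d}),\qquad\lam\neq0 .
\]
Choose an orthonormal basis of $L^2(\mathbb S^{2d-1})$ made of spherical harmonics that are eigenfunctions of $-i\Omega$. If $S$ belongs to this basis and has degree $n$, then $-i\Omega S=\nu S$ with $|\nu|\le n$. The map
\[
g\longmapsto 2|Y|^{1-d}g(2|Y|^2)\,S(Y/|Y|)
\]
is an isometry from $L^2(\R_+,d\rho)$ onto a subspace of $L^2(\R^{2d})$, which we call a \emph{sector}. The sectors do not depend on $\lam$, they reduce every $\cL_\lam$, and $L^2(\R^{2d})$ is their orthogonal sum.

Let $\alpha=n+d-1$ and let
\[
\ell^\alpha_j(\rho)=\Big(\frac{j!}{\Gamma(j+\alpha+1)}\Big)^{1/2}\rho^{\alpha/2}e^{-\rho/2}L^{(\alpha)}_j(\rho),\qquad j\in\N,
\]
be the Laguerre functions. In the sector of $S$, the functions $|\lam|^{1/2}\ell_j^\alpha(|\lam|\rho)$ form an orthonormal eigenbasis of $\cL_\lam$. The eigenvalues are
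\begin{equation}\label{eig}
c_j^\pm|\lam|\quad\text{for }\pm\lam>0,\qquad c_j^\pm=4(2j+d+n\pm\nu)\ge4(2j+1).
\end{equation}
In particular $4\|\partial_su\|_{L^2}\le\|\cL u\|_{L^2}$.

\subsection{Radial functions}
For $k\in\N$ set
\[
\lam_k=\frac1{4(2k+d)},\qquad d_k=\binom{k+d-1}k,\qquad \Phi_k(r)=d_k^{-1}e^{-\lam_kr^2}L_k^{(d-1)}(2\lam_kr^2).
\]
We also regard $\Phi_k$ as a radial function on $\R^{2d}$. It satisfies
\begin{equation}\label{eqPhi}
(-\Delta_Y+4\lam_k^2|Y|^2)\Phi_k=\Phi_k,\qquad\Phi_k(0)=1 .
\end{equation}
The normalization of the Laguerre polynomials and the virial identity give
\begin{equation}\label{virial}
\|\Phi_k\|^2_{L^2_Y}=2\|\nabla\Phi_k\|^2_{L^2_Y}=8\lam_k^2\big\||Y|\Phi_k\big\|^2_{L^2_Y}\approx k+1 .
\end{equation}
Pairing \eqref{eqPhi} with $\Phi_l$, exchanging $k$ and $l$ and subtracting, we get
\begin{equation}\label{orth}
\int|Y|^2\Phi_k\Phi_l\,dY=0\qquad(k\ne l).
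\end{equation}

By \cite[Lemma 1.5.3]{Th}, $|\ell_k^{d-1}(\rho)|\lesssim((4k+2d)\rho)^{-1/4}$ for $0<\rho\le\frac34(4k+2d)$. This is the first of the following two bounds. The second follows from the first and \eqref{virial}.
\begin{equation}\label{lag}
|\Phi_k(r)|\lesssim r^{\frac12-d}\quad\text{if }4\lam_k^2r^2\le\tfrac34,\qquad\qquad
\int_{|Y|\le R}\Phi_k^2\,dY\lesssim R\quad\text{for all }R>0 .
\end{equation}

Let $h_j$ be the normalized Hermite functions on $\R$. The formula expressing Laguerre functions as Wigner transforms gives
\begin{equation}\label{wig}
\Phi_k(r)=\int_\R e^{2i\sqrt{\lam_k}\,rx}\,\mathsf p_k(x)\,dx,\qquad \mathsf p_k=d_k^{-1}\sum_{n\in\N^d,\,|n|=k}h_{n_1}^2 .
\end{equation}
Here $\mathsf p_k$ is a probability density. Since $\|xh_j\|_{L^2}^2=\|h_j'\|_{L^2}^2=j+\frac12$, we get $|\Phi_k|\le1$ and $|\Phi_k'|\le1$. Integrating $(h_j^2)'$ and $(xh_j^2)'$ gives $h_j^2\lesssim(j+1)^{1/2}$ and $|x|h_j^2\lesssim j+1$. Hence
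\begin{equation}\label{herm}
\sup_x|x|^{1/2}\mathsf p_k(x)+\int|x|^{1/2}\mathsf p_k(x)\,dx\lesssim(k+1)^{3/4}.
\end{equation}

Use the eigenvalue $\mu=|\lam|/\lam_k$ as a variable. Then every radial $u_0\in\cE$ can be written as
\begin{equation}\label{exp}
\begin{gathered}
u_0(Y,s)=\sum_{k,\pm}\int_0^\infty e^{\pm i\mu\lam_ks}\,\Phi_k(\sqrt\mu|Y|)\,g_k^\pm(\mu)\,d\mu,\\
\|u_0\|_{\dot H^\sigma}^2\approx\sum_{k,\pm}(k+1)^2\int_0^\infty|g_k^\pm(\mu)|^2\mu^{\sigma-d}\,d\mu .
\end{gathered}
\end{equation}
The $g_k^\pm$ are supported in the spectrum of $u_0$, and the series converges uniformly. If $m$ is bounded with compact support in $(0,\infty)$, then $m(\cL)$ multiplies each $g_k^\pm$ by $m$. On arbitrary functions, $m(\cL)$ is the convolution with
\begin{equation}\label{ker}
C_d\sum_{k,\pm}d_k\lam_k^{d+1}\int_0^\infty e^{\pm i\mu\lam_ks}\,\Phi_k(\sqrt\mu|Y|)\,m(\mu)\mu^d\,d\mu,
\qquad d_k\lam_k^{d+1}\approx(k+1)^{-2}.
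\end{equation}

\subsection{Traces}
Set $\gamma u(Y)=u(Y,0)$. We say that $u$ has \emph{unit frequency} if its spectrum lies in $[1,4]$. For $N\in2^\Z$ we put $u_N=\mathbf 1_{[N^2,4N^2)}(\cL)u$. We only need the following elementary statement; see \cite{BCX} for trace theory near characteristic points.

\begin{lemma}\label{trace}
If $u$ has unit frequency, then
\begin{equation}\label{tr1}
\|(1+|Y|)^{1/2}\gamma u\|_{L^2_Y}+\|\gamma u\|_{L^\infty_Y}\lesssim\|u\|_{L^2}.
\end{equation}
If $2\le p<\infty$ and $u\in\cE$, then
\begin{equation}\label{tr2}
\|\gamma u\|_{L^p_Y}\lesssim\|u\|_{\dot H^{\frac Q2-\frac{2d}p}}.
\end{equation}
\end{lemma}

\begin{proof}
The $L^\infty$ bound is Bernstein's inequality. Integration in $s$ gives
\begin{equation}\label{tr0}
\|\gamma u\|_{L^2_Y}^2\le2\|u\|_{L^2}\|\partial_su\|_{L^2}.
\end{equation}
Next consider the unit horizontal field
\[
Z=|Y|^{-1}\sum_j(\eta_j\cX_j-y_j\Xi_j)=|Y|^{-1}\Omega+2|Y|\partial_s .
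\]
Integrate $Z(|u|^2)$ over $\{|Y|\le R,\ s<0\}$. The rotation field $\Omega$ does not contribute. Letting $R\to\infty$ gives $\int|Y||\gamma u|^2dY\le\|u\|_{L^2}\|\nabla_\HH u\|_{L^2}$, and \eqref{tr1} follows.

By \eqref{tr1}, H\"older's inequality and scaling,
\[
\|\gamma u\|_{L^p_Y}\lesssim\sum_NN^{\frac Q2-\frac{2d}p}\|u_N\|_{L^2},\qquad p_d<p\le\infty .
\]
Apply real interpolation with second index $2$ between two values of $p$ \cite[Theorems 5.3.1 and 5.6.1]{BL}. It shows that $\gamma$ maps $\dot H^{Q/2-2d/p}$ into the Lorentz space $L^{p,2}$ for $p_d<p<\infty$. Finally $L^{p,2}\subset L^p$ when $p\ge2$.
\end{proof}

\section{A restriction theorem without symmetry}\label{secR}

For a bounded Borel function $m$ with compact support in $(0,\infty)$, set
\[
[m]=\sup_{\tau,\xi\in\R}\Big|\int_0^\infty m(\mu)e^{i\tau\mu}\mu^{i\xi}\,d\mu\Big|\le\|m\|_{L^1}.
\]

\begin{theorem}\label{thM}
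There is an absolute constant $C$ such that, for all such $m$,
\begin{equation}\label{rest}
\|m(\cL)f\|_{L^\infty_sL^2_Y}\le C[m]\,\|f\|_{L^1_sL^2_Y},\qquad
\|m(\cL)f\|_{L^\infty_sL^2_Y}\le C\|m\|_{L^2}\|f\|_{L^2}.
\end{equation}
\end{theorem}

The Mellin transform $\cM g(\xi)=(2\pi)^{-1/2}\int_0^\infty g(\rho)\rho^{-\frac12-i\xi}d\rho$ is unitary from $L^2(\R_+)$ to $L^2(\R)$. For $\lam>0$ it sends $\lam^{1/2}g(\lam\,\cdot)$ to $\lam^{i\xi}\cM g$. The following lemma is proved in Appendix \ref{appA}.

\begin{lemma}\label{key}
Let $\alpha\in\N$ and $w_j=\cM\ell_j^\alpha$. There is a constant $C$, independent of $\alpha$, such that for all $h\in L^2(\R)$
\[
\sum_{j\ge0}\frac1{2j+1}\Big(\int_\R|w_j|\,|h|\,d\xi\Big)^2\le C\|h\|^2_{L^2}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thM}]
By \eqref{eig}, $m(\cL_\lam)=0$ for large $|\lam|$. Therefore
\[
m(\cL)f(\cdot,s)=\int_\R K(s-s')f(\cdot,s')\,ds',\qquad K(s)=\frac1{2\pi}\int_\R e^{is\lam}m(\cL_\lam)\,d\lam .
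\]
For the first estimate it suffices to bound the norm of $K(s)$ on each sector by $C[m]$. Let $g_1,g_2$ belong to one sector and put $G_i=\cM g_i$. Expanding in the eigenbasis of Section \ref{sectors}, we find
\begin{multline*}
2\pi\,(K(s)g_1|g_2)=\sum_{j,\pm}\iint G_1(\xi)\overline{w_j(\xi)}\,w_j(\xi')\overline{G_2(\xi')}\\
\times\Big(\int_0^\infty e^{\pm is\lam}\lam^{i(\xi'-\xi)}m(c_j^\pm\lam)\,d\lam\Big)d\xi\,d\xi' .
\end{multline*}
The inner integral has modulus at most $[m]/c_j^\pm\le[m]/(4(2j+1))$. The Cauchy--Schwarz inequality in $j$ and Lemma \ref{key} then give $|(K(s)g_1|g_2)|\le C[m]\|g_1\|\|g_2\|$.

The second estimate follows from the first, applied to $|m|^2$, by the $TT^*$ argument.
\end{proof}

From now on $a=2$ corresponds to the Schr\"odinger equation and $a=1$ to the wave equation. We set
\[
T_au_0(t,Y)=\big(e^{it\cL^{a/2}}u_0\big)(Y,0).
\]
The next statement follows from Theorem \ref{thM} as in Kato's theory of smooth operators \cite{Ka}.

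\begin{corollary}\label{L2}
If $u_0$ has unit frequency, then $\|T_au_0\|_{L^2_tL^2_Y}\lesssim\|u_0\|_{L^2}$.
\end{corollary}

\begin{proof}
Take $\psi\in\mathcal S(\R)$ with $\psi(0)=1$ and $\widehat\psi$ supported in $[-1,1]$. For $M>0$, the Fourier transform in time of $\psi(t/M)T_au_0$ is $\gamma\,M\widehat\psi(M(\tau-\cL^{a/2}))u_0$. By the second estimate in \eqref{rest}, the square of its $L^2_Y$ norm is at most
\[
CM\big\|\mathbf 1_{[\tau-1/M,\,\tau+1/M]}(\cL^{a/2})u_0\big\|^2_{L^2}.
\]
The integral of this quantity in $\tau$ equals $2C\|u_0\|_{L^2}^2$. Apply Plancherel's formula and let $M\to\infty$.
\end{proof}

\section{Proof of the Strichartz estimates}\label{secP}

\subsection{Reductions}
Source terms are treated in Appendix \ref{appB}, so we take $f=0$. A free wave is a sum of two half waves, which are exchanged by time reversal. Translations in $s$ commute with $\cL$ and preserve radial functions. For continuous $u$, the function $s\mapsto\|u(\cdot,\cdot,s)\|_{L^q_tL^p_Y}$ is lower semicontinuous, so its essential supremum equals its supremum. The estimates of Theorems \ref{thS} and \ref{thW} are therefore equivalent to
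\begin{equation}\label{main}
\|T_au_0\|_{L^q_tL^p_Y}\lesssim\|u_0\|_{\dot H^\sigma},\qquad \sigma=\frac Q2-\frac aq-\frac{2d}p=1-\beta-\frac aq,
\end{equation}
for all, respectively all radial, $u_0\in\cE$.

\begin{lemma}\label{sum}
Let $b\ge0$, $2\le p<\infty$ and $2\le q_0\le q<\infty$. Assume that
\[
\big\||Y|^bT_au_0\big\|_{L^{q_0}_tL^p_Y}\lesssim\|u_0\|_{L^2}
\]
for all $u_0$ of unit frequency. Then $\||Y|^bT_au_0\|_{L^q_tL^p_Y}\lesssim\|u_0\|_{\dot H^{\sigma-b}}$ for all $u_0\in\cE$, with $\sigma$ as in \eqref{main}. The same implication holds within the class of radial functions.
\end{lemma}

\begin{proof}
At unit frequency the time frequencies of $T_au_0$ lie in $[1,2^a]$. By Young's inequality in $t$, the assumption thus holds with $q$ in place of $q_0$. For general $u_0$, scaling shows that $F_N=|Y|^bT_a(u_0)_N$ satisfies $\|F_N\|_{L^q_tL^p_Y}\lesssim N^{\sigma-b}\|(u_0)_N\|_{L^2}$. The time frequencies of $F_N$ lie in $[N^a,(2N)^a]$. The Littlewood--Paley inequality in $t$ holds in $L^q_tL^p_Y$ for $1<p,q<\infty$ \cite{BCP}. Together with Minkowski's inequality, it gives
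\[
\Big\|\sum_NF_N\Big\|_{L^q_tL^p_Y}\lesssim\Big\|\Big(\sum_N|F_N|^2\Big)^{1/2}\Big\|_{L^q_tL^p_Y}\le\Big(\sum_N\|F_N\|^2_{L^q_tL^p_Y}\Big)^{1/2}.\qedhere
\]
\end{proof}

\subsection{An endpoint for the wave equation}
At unit frequency, the next estimate is a consequence of the dispersive estimate of \cite{BGX}. We need it with a Sobolev norm.

\begin{proposition}\label{L4}
For $u_0\in\cE$ we have $\|e^{it\sqrt\cL}u_0\|_{L^4_tL^\infty(\HH^d)}\lesssim\|u_0\|_{\dot H^{\frac Q2-\frac14}}$.
\end{proposition}

\begin{proof}
Let $I\subset(0,\infty)$ be a compact interval. We first claim that, uniformly in $I$ and $A\in\R$,
\begin{equation}\label{osc}
\Big|\int_Ie^{i(A\tau^2+B\tau)}\tau^{-1/2}d\tau\Big|\lesssim|B|^{-1/2}.
\end{equation}
By scaling we may take $|B|=1$. The part $\tau\le1$ is then bounded. For $\tau\geq 1$ we use van der Corput's lemma \cite[Chapter VIII]{St}. Where $\frac14\le|A|\tau\le1$, the second derivative test gives $O(|A|^{-1/2}|A|^{1/2})$. Elsewhere $|2A\tau+B|\ge\frac12$, and the first derivative test applies. This proves \eqref{osc}.

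By \eqref{ker}, \eqref{wig} and the substitution $\mu=\tau^2$, the kernel of $e^{it\sqrt\cL}\cL^{-d-\frac34}\mathbf 1_I(\sqrt\cL)$ is
\[
2C_d\sum_{k,\pm}d_k\lam_k^{d+1}\int_\R\mathsf p_k(x)\int_Ie^{\pm i\lam_ks\tau^2+i(t+b_kx)\tau}\tau^{-1/2}d\tau\,dx,\qquad b_k=2\sqrt{\lam_k}|Y| .
\]
If $b_k\ne0$ and $x_0=-t/b_k$, then
\[
|t|^{1/2}|t+b_kx|^{-1/2}=|x_0|^{1/2}|x-x_0|^{-1/2}\le1+|x|^{1/2}|x-x_0|^{-1/2}.
\]
So \eqref{herm} gives $\int\mathsf p_k(x)|t+b_kx|^{-1/2}dx\lesssim(k+1)^{3/4}|t|^{-1/2}$. This is also true if $b_k=0$. By \eqref{osc}, the kernel is bounded by
\[
C\sum_k(k+1)^{-5/4}|t|^{-1/2}\lesssim|t|^{-1/2},
\]
uniformly in $I$. Since $d+\frac34=\frac Q2-\frac14$, the $TT^*$ argument and the Hardy--Littlewood--Sobolev inequality conclude the proof.
\end{proof}

\subsection{Two estimates for radial data}
If $u_0$ is given by \eqref{exp} and $g_k=g_k^++g_k^-$, then
\begin{equation}\label{Trad}
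T_au_0(t,Y)=\sum_k\int_0^\infty e^{it\mu^{a/2}}\Phi_k(\sqrt\mu|Y|)\,g_k(\mu)\,d\mu .
\end{equation}
The first estimate is analogous to the radial endpoint estimate in the plane, see \cite{Tao}.

\begin{proposition}\label{radinf}
For radial data, \eqref{main} holds with $(p,q)=(\infty,2)$.
\end{proposition}

\begin{proof}
Put $\tau=\mu^{a/2}$ and $g_k(\mu)d\mu=G_k(\tau)d\tau$. Here $\sigma-d=1-\frac a2$, so \eqref{exp} gives
\[
\sum_k(k+1)^2\|G_k\|_{L^2}^2\lesssim\|u_0\|^2_{\dot H^\sigma}.
\]
Write $\Phi_k(x)=e^{-x^a}+m_k(x)$. The contribution of $e^{-x^a}$ to the $k$-th term of \eqref{Trad} is a Poisson integral in $t$. By the maximal theorem its $L^2_tL^\infty_Y$ norm is $O(\|G_k\|_{L^2})$.

The other contribution is $H(t,r)=\int e^{it\tau}m_k(\tau^{1/a}r)G_k(\tau)d\tau$, with $r=|Y|$. It vanishes at $r=0$, so $\sup_r|H|^2\le2\int_0^\infty|H||r\partial_rH|\frac{dr}r$. By Plancherel's formula,
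\[
\|H\|^2_{L^2_tL^\infty_r}\lesssim\|m_k\|_{L^2(dx/x)}\|xm_k'\|_{L^2(dx/x)}\|G_k\|_{L^2}^2 .
\]
On $[0,1]$ we have $|m_k|+|xm_k'|\lesssim x$. On $[1,\infty)$, \eqref{lag} gives $\int_1^\infty\Phi_k^2\,dx/x\lesssim1$, and \eqref{virial} gives $\int_1^\infty x|\Phi_k'|^2dx\lesssim k+1$. Hence
\[
\|T_au_0\|_{L^2_tL^\infty_Y}\lesssim\sum_k(k+1)^{1/4}\|G_k\|_{L^2}\lesssim\Big(\sum_k(k+1)^2\|G_k\|^2_{L^2}\Big)^{1/2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{radw}
Let $2\le q<4$ and $b=\frac34-\frac1q$. If $u_0$ is radial and has unit frequency, then $\||Y|^bT_au_0\|_{L^q_tL^2_Y}\lesssim\|u_0\|_{L^2}$.
\end{proposition}

\begin{proof}
For $K\in2^\N$, let $u^K$ be the part of \eqref{exp} with $K\le k+1<2K$. Put $c_K=\|u^K\|_{L^2}$ and $F_K=T_au^K$. Then $\sum_Kc_K^2=\|u_0\|^2_{L^2}$, and $\sum_k\|g_k\|^2_{L^2}\lesssim K^{-2}c_K^2$ when $k$ runs over the $K$-th block.

We use Plancherel's formula in $t$ together with \eqref{lag}, and then together with \eqref{orth} and \eqref{virial}. This gives
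\begin{align*}
\|F_K\|_{L^2_tL^2(\cC_R)}&\lesssim R^{1/2}\sum_k\|g_k\|_{L^2}\lesssim R^{1/2}K^{-1/2}c_K,\\
\|F_K\|_{L^2_tL^2(\cC_R)}&\lesssim R^{-1}\Big(\sum_kK^3\|g_k\|_{L^2}^2\Big)^{1/2}\lesssim R^{-1}K^{1/2}c_K .
\end{align*}
The frequencies of $u^K$ in $s$ are $O(1/K)$, so \eqref{tr0} gives $\|F_K\|_{L^\infty_tL^2_Y}\lesssim K^{-1/2}c_K$. Set $x=R^{3/2}/K$. By H\"older's inequality in $t$,
\[
R^b\|F_K\|_{L^q_tL^2(\cC_R)}\lesssim R^bK^{-1/2}\big(R^{1/2}\min(1,x^{-1})\big)^{2/q}c_K=\min\big(x^{\frac12},x^{\frac12-\frac2q}\big)\,c_K .
\]
Since $q<4$, the last factor in front of $c_K$ is uniformly summable in $K\in2^\N$ and in $R\in2^\Z$. Since $q\ge2$, Minkowski's inequality and Schur's test give
\[
\big\||Y|^bT_au_0\big\|^2_{L^q_tL^2_Y}\lesssim\sum_{R\in2^\Z}\Big(\sum_KR^b\|F_K\|_{L^q_tL^2(\cC_R)}\Big)^2\lesssim\sum_Kc_K^2.\qedhere
\]
\end{proof}

\subsection{The case $p\ge2$}
If $q=\infty$ and $p<\infty$, then \eqref{main} follows from \eqref{tr2}.

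Let $p,q<\infty$. At unit frequency, \eqref{main} holds for $(p,q)=(2,2)$ by Corollary \ref{L2}, and for $(\infty,\infty)$ by \eqref{tr1}. It holds for $(\infty,4)$ if $a=1$ by Proposition \ref{L4}, and for $(\infty,2)$ in the radial case by Proposition \ref{radinf}. By H\"older's inequality it therefore holds at unit frequency for $(p,q_0)$, where
\[
q_0=p\ \text{ in general},\qquad \frac2{q_0}=\frac12+\frac1p\ \text{ if }a=1,\qquad q_0=2\ \text{ for radial data}.
\]
Lemma \ref{sum} with $b=0$ gives \eqref{main} for all $q_0\le q<\infty$.

Let $p=\infty$. We know \eqref{main} for $q_0=4$ if $a=1$, and for $q_0=2$ in the radial case. For $q_0<q<\infty$ put $\theta=\frac1{q_0}-\frac1q$. Then
\[
T_au_0=c_\theta\,|t|^{\theta-1}*_tT_a(\cL^{a\theta/2}u_0).
\]
Take the supremum in $Y$ inside the convolution and apply the Hardy--Littlewood--Sobolev inequality. This gives \eqref{main} for $(\infty,q)$.

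\subsection{The case $p<2$}
We first claim that
\begin{equation}\label{weight}
\big\||Y|^bT_au_0\big\|_{L^q_tL^2_Y}\lesssim\|u_0\|_{\dot H^{1-b-\frac aq}},\qquad 0\le b<\frac12,\quad2\le q<\infty,
\end{equation}
holds for all data if $b+\frac1q\le\frac12$, and for radial data if $b+\frac1q\le\frac34$.

By Lemma \ref{sum} it suffices to treat unit frequency and the smallest allowed $q$. For arbitrary data, the case $b+\frac1q=\frac12$ follows from Corollary \ref{L2}, \eqref{tr1} and H\"older's inequality. For radial data and $b\ge\frac14$ we use Proposition \ref{radw}. For radial data and $b<\frac14$ we take $q=2$ and use $|Y|^b\le1+|Y|^{1/4}$. This proves the claim.

Now let $p<2<q<\infty$ and let $\e>0$ be small. Apply H\"older's inequality on $\{|Y|\le R\}$ and on $\{|Y|>R\}$, then optimize in $R$. This gives Carlson's inequality
\[
\|g\|_{L^p_Y}\lesssim\big\||Y|^{\beta-\e}g\big\|_{L^2_Y}^{1/2}\big\||Y|^{\beta+\e}g\big\|^{1/2}_{L^2_Y}.
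\]
Set $b_\pm=\beta\pm\e$ and $\frac1{q_\pm}=\frac1q\mp\frac\e a$. By H\"older's inequality in $t$,
\[
\|T_au_0\|_{L^q_tL^p_Y}\lesssim\prod_\pm\big\||Y|^{b_\pm}T_au_0\big\|^{1/2}_{L^{q_\pm}_tL^2_Y}.
\]
We have
\[
1-b_\pm-\frac a{q_\pm}=\sigma,\qquad b_\pm+\frac1{q_\pm}=\beta+\frac1q\pm\e\Big(1-\frac1a\Big).
\]
If $(p,q)$ belongs to the relevant admissible set, then $0<\beta<\frac12$, and \eqref{weight} applies to both factors for small $\e$. The last identity shows why equality in the condition on $\beta+\frac1q$ is allowed when $a=1$. This proves all the estimates of Theorems \ref{thS} and \ref{thW}.

\section{Optimality of the admissible sets}\label{secO}

In Sections \ref{o1}--\ref{o4} we assume that \eqref{main} holds, either for all data or for radial data, and we derive the conditions of Theorems \ref{thS} and \ref{thW}.

\subsection{A testing lemma}\label{o1}
For $0<\e\le1$, we say that $v$ has \emph{width} $\e$ if its spectrum lies in $[1,1+\e]$.

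\begin{lemma}\label{test}
Let $v_1,\dots,v_J$ have $L^2$ norm $1$ and widths $\e_j$, with $\e_{j+1}\le\e_j/4$. In the radial case assume that they are radial. Let $E_j\subset\R^{2d}$ be such that the sets $\e_j^{1/a}E_j$ are pairwise disjoint. Then
\[
\Big\|\Big(\e_j^{-1/q}\|\gamma v_j\|_{L^p(E_j)}\Big)_{1\le j\le J}\Big\|_{\ell^p}\lesssim J^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $N_j=\e_j^{-1/a}$, $f_j=N_j^{Q/2-\sigma}v_j\circ\delta_{N_j}$ and $u_0=\sum_jf_j$. With respect to $\cL^{a/2}$, the function $f_j$ is spectrally supported in $[\e_j^{-1},\e_j^{-1}+1]$. These intervals are at distance at least $2$ from one another. In particular $\|u_0\|_{\dot H^\sigma}\approx J^{1/2}$.

Choose $\psi\in\mathcal S(\R)$ such that $\int\psi(t)e^{it\tau}dt$ equals $1$ on $[0,1]$ and vanishes outside $[-1,2]$. Then $\gamma f_j=\int\psi(t)e^{-it/\e_j}T_au_0(t)\,dt$. So every $|\gamma f_j|$ is bounded by the single function $\int|\psi(t)||T_au_0(t)|\,dt$, whose $L^p_Y$ norm is $O(J^{1/2})$ by \eqref{main}. Finally, the norm of $\gamma f_j$ in $L^p(\e_j^{1/a}E_j)$ equals $\e_j^{-1/q}\|\gamma v_j\|_{L^p(E_j)}$.
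\end{proof}

\subsection{Conditions common to all cases}
We use data of the type introduced in \cite{BGX}:
\[
V_\e(Y,s)=\e^{-1/2}\int_1^{1+\e}e^{\mu\lam_0(is-|Y|^2)}\,d\mu,\qquad0<\e\le1 .
\]
The function $V_\e$ is radial and has width $\e$. It satisfies $\|V_\e\|_{L^2}\approx1$, $\gamma V_\e>0$ and
\begin{equation}\label{Ve}
|V_\e(Y,s)|\gtrsim\e^{1/2}\quad\text{for }|Y|\le2,\ |s|\le1/\e .
\end{equation}

\emph{We must have $q\ge2$, and $q=2$ forces $p\ge2$.} Lemma \ref{test} with $J=1$ gives $\e^{1/2-1/q}\lesssim1$, so $q\ge2$. If $q=2$, take $\e_j=4^{-j}$, $E_j=\cC_1$ and $v_j$ proportional to $V_{\e_j}$. We get $J^{1/p}\lesssim J^{1/2}$.

\emph{If $q=\infty$, then $2\le p<\infty$.} The function $u_0=\sum_{j=1}^J2^{2dj/p}V_1\circ\delta_{2^j}$ satisfies $\|u_0\|_{\dot H^\sigma}\approx J^{1/2}$. Since $\gamma V_1>0$, we have $\|\gamma u_0\|_{L^p}\gtrsim J^{1/p}$ if $p<\infty$, and $\|\gamma u_0\|_{L^\infty}\gtrsim J$. By lower semicontinuity in $t$, \eqref{main} bounds these norms by $CJ^{1/2}$.

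\emph{We must have $p>p_d$.} Let $u$ be radial with unit frequency. As in the proof of Lemma \ref{test}, $\gamma u$ is an average in time of $T_au$, so $\|\gamma u\|_{L^p}\lesssim\|u\|_{L^2}$. Suppose $p\le p_d$. By \eqref{tr1} and H\"older's inequality, the same bound holds in $L^{p_d}$. By scaling, every radial $u\in C_c^\infty(\HH^d)$ then satisfies
\[
\|\gamma u\|_{L^{p_d}}\lesssim\sum_NN^{1/2}\|u_N\|_{L^2}\lesssim\|u\|_{L^2}+\|\cL u\|_{L^2}.
\]
Take a radial $\chi\in C_c^\infty(\{1<|Y|<2\}\times\R)$ with $\gamma\chi\ne0$, and set
\[
u(Y,s)=\sum_{j=1}^J2^{-j(d+\frac12)}\chi(2^{-j}Y,2^{-j}s).
\]
The terms have disjoint supports, and $\cL=-\Delta_Y-4|Y|^2\partial_s^2$ on radial functions. So $\|u\|_{L^2}+\|\cL u\|_{L^2}\lesssim J^{1/2}$, whereas $\|\gamma u\|_{L^{p_d}}\approx J^{1/p_d}$. This is a contradiction.

\subsection{A wave packet far from the axis}
Assume that \eqref{main} holds for all data. Left translations commute with $\cL$. For $Z\in\R^{2d}$, the translate $v^Z(w)=v((Z,0)^{-1}\cdot w)$ satisfies
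\begin{equation}\label{transl}
\gamma v^Z(Z+Y)=v(Y,-2\,Z\wedge Y).
\end{equation}
Let $|Z|=R$ be large. Take $\e=1$ if $a=2$, and $\e=R^{-1/2}$ if $a=1$. The phase in the integral defining $e^{it\cL^{a/2}}V_\e$ is $t\mu^{a/2}+\mu\lam_0s$. It differs from its value at $\mu=1$ by at most $5/8$ when
\[
|t|\le R\quad\text{and}\quad\big|\tfrac a2t+\lam_0s\big|\le\tfrac1{2\e}.
\]
For such $(t,s)$ and $|Y|\le1$ we thus have $|e^{it\cL^{a/2}}V_\e|\gtrsim\e^{1/2}$.

Put $s=-2Z\wedge Y$. For each $|t|\le\lam_0R$, the second condition defines a slab that meets $\{|Y|\le1\}$ in a set of measure $\gtrsim(\e R)^{-1}$. By \eqref{transl} and \eqref{main},
\[
\e^{1/2}R^{1/q}(\e R)^{-1/p}\lesssim\|T_aV_\e^Z\|_{L^q_tL^p_Y}\lesssim1 .
\]
Letting $R\to\infty$, we obtain $p\le q$ if $a=2$, and $\frac2q\le\frac12+\frac1p$ if $a=1$.

\subsection{The condition on $\beta+1/q$}\label{o4}
Let $\theta=\frac12$ for arbitrary data and $\theta=\frac34$ for radial data.

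\begin{lemma}\label{ex}
Let $p<2$. There is $c>0$ such that, for all large $R$, some $v\neq0$ of width $c/R$ satisfies
\[
\|\gamma v\|_{L^p(\cC_R)}\gtrsim R^{\beta-\theta}\|v\|_{L^2}.
\]
In the case $\theta=\frac34$, the function $v$ can be taken radial.
\end{lemma}

\begin{proof}
\emph{Arbitrary data.} Let $\e=1/(4R)$. Let $Z$ run over the centers of $\approx R^{2d}$ disjoint unit balls contained in $\cC_R$. By \eqref{Ve} and \eqref{transl}, $|\gamma V_\e^Z|\gtrsim\e^{1/2}$ on the ball centered at $Z$. Take $v=\sum_Z\pm V_\e^Z$ with independent random signs. Then
\[
\mathbb E\|v\|_{L^2}^p\le\big(\mathbb E\|v\|^2_{L^2}\big)^{p/2}\lesssim R^{dp},\qquad \mathbb E\|\gamma v\|^p_{L^p(\cC_R)}\gtrsim\e^{p/2}R^{2d},
\]
the second bound by Khintchine's inequality. So some choice of signs works.

\emph{Radial data.} The point is that the $\Phi_k$ with $k\gg R^{3/2}$ oscillate in phase on $\cC_R$. By the Mehler--Heine formula \cite[Theorem 8.1.3]{Sz}, $\Phi_k$ converges in $C^1_{\rm loc}$ to the radial solution $\Phi_\infty$ of \eqref{eqPhi} with $\lam_\infty=0$. For $k\le\infty$, the function $y_k=r^{d-1/2}\Phi_k$ solves
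\[
y_k''+y_k=\big((d-\tfrac12)(d-\tfrac32)r^{-2}+4\lam_k^2r^2\big)y_k .
\]
Set $\zeta_k=e^{-ir}(y_k-iy_k')$. Then
\[
y_k=\operatorname{Re}(e^{ir}\zeta_k),\qquad|\zeta_k'|\lesssim(r^{-2}+\lam_k^2r^2)|\zeta_k| .
\]
By Gronwall's lemma, $\zeta_\infty(r)=\zeta+O(1/r)$ for some $\zeta\ne0$.

Let $c>0$ be small, and put $\e=c/R$ and $K=\lceil(R^3/c)^{1/2}\rceil$. If $R$ is large enough and $k\ge K$, then $\zeta_k(1/c)=\zeta+O(c)$. Gronwall's lemma then gives $\zeta_k=\zeta+O(c)$ on $[1/c,3R]$. Hence
\[
\Phi_k(\sqrt\mu\,r)=r^{\frac12-d}\big(\operatorname{Re}(\zeta e^{ir})+O(c)\big)\qquad(k\ge K,\ R\le r\le2R,\ 1\le\mu\le1+\e).
\]
Fix $c$ so small that the error is at most $|\zeta|/4$, and set
\[
v(Y,s)=\sum_{k=K}^{2K-1}\int_1^{1+\e}e^{i\mu\lam_ks}\Phi_k(\sqrt\mu|Y|)\,d\mu .
\]
Then $\|\gamma v\|_{L^p(\cC_R)}\gtrsim\e KR^{\frac12+\beta}$, and $\|v\|_{L^2}\approx\e^{1/2}K^{3/2}$ by \eqref{exp}. The quotient is $\gtrsim R^{\beta-3/4}$.
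\end{proof}

Lemmas \ref{test} and \ref{ex} with $J=1$ give $R^{\beta+\frac1q-\theta}\lesssim1$. Therefore $\beta+\frac1q\le\theta$ when $p<2$.

Suppose that equality holds and that $a=2$. Take $R_j=4^jR_0$, $\e_j=c/R_j$ and $E_j=\cC_{R_j}$. The sets $\e_j^{1/2}E_j=\cC_{\sqrt{cR_j}}$ are pairwise disjoint. Lemma \ref{test} then gives $J^{1/p}\lesssim J^{1/2}$, which is false. So the inequality is strict for the Schr\"odinger equation.

All the conditions in Theorems \ref{thS} and \ref{thW} are therefore necessary. \qed

\subsection{On M\"uller's restriction theorem}
M\"uller's theorem uses the stronger norm of $L^p_YL^\infty_s$. Up to a dilation, the dual form of its radial version \cite[Theorem 4]{BBG} states that
\begin{equation}\label{mul}
\Big\|\sum_kb_ke^{i\lam_ks}\Phi_k(|Y|)\Big\|_{L^p_YL^\infty_s}\lesssim\Big(\sum_k(k+1)^2|b_k|^2\Big)^{1/2}
\end{equation}
for $p\ge2$. The range $p_d\le p<2$ is raised as a problem in \cite{BBG}.

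\begin{proposition}
Estimate \eqref{mul} fails for every $1\le p<2$.
\end{proposition}

\begin{proof}
Let $\iota=1$ if $d$ is odd and $\iota=2$ if $d$ is even. For large $K$, let $\mathcal P$ be the set of $k$ such that $2k+d=\iota P$ with $P$ a prime in $[K,2K]$. Then $\#\mathcal P\approx K/\log K$. Take $b_k=\mathbf 1_{\mathcal P}(k)$.

For $s=8\pi\iota n$ with $n\in\Z$, we have $e^{i\lam_ks}=e^{2\pi in/P}$. Fix $Y$. By the Chinese remainder theorem we can choose $n\equiv0$ modulo $P$ when $\Phi_k(|Y|)\ge0$, and $n\equiv\frac{P-1}2$ modulo $P$ otherwise. The supremum in $s$ in \eqref{mul} is therefore at least $\frac12\sum_{k\in\mathcal P}|\Phi_k(|Y|)|$.

By \eqref{virial}, the ball $\{4\lam_k^2|Y|^2\le\frac34\}$ carries at least one third of $\|\Phi_k\|^2_{L^2}\approx K$. By \eqref{lag}, its part where $|Y|\ge cK$ still carries an amount $\gtrsim K$ if $c$ is small, and $|\Phi_k|\lesssim K^{1/2-d}$ there. Thus $\|\Phi_k\|_{L^1(|Y|\le CK)}\gtrsim K^{d+1/2}$.

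By H\"older's inequality, the left side of \eqref{mul} is $\gtrsim K^{\frac12+\beta}\#\mathcal P$. The right side is $\approx K(\#\mathcal P)^{1/2}$. The quotient is $\gtrsim K^\beta(\log K)^{-1/2}$, which is unbounded.
\end{proof}

\appendix

\section{Proof of the almost orthogonality lemma}\label{appA}

We prove Lemma \ref{key}. All constants in this appendix are absolute. Put
\[
\kappa_j=j+\frac{\alpha+1}2,\qquad c=\frac{\alpha^2-1}4,\qquad\omega_j^2=\kappa_j^2-c=j^2+(\alpha+1)\Big(j+\frac12\Big).
\]
Then $\omega_j^2\ge\omega_0^2=\frac{\alpha+1}2\ge\frac12$, and $\omega_j^2/(2j+1)$ increases with $j$. Also
\begin{equation}\label{ko}
\kappa_j^2/\omega_j^2\le1+\omega_0^2\le4\omega_0^2 .
\end{equation}
We show that $|w_j|^2$ is spread over an interval of length about $\omega_j$. In Steps 1 and 2 we drop the indices $j$ and $\alpha$.

\medskip\noindent\emph{Step 1: a differential equation.}
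For $x\in\R$ let $f(\rho)=e^{x/2}\ell(e^x\rho)$ and
\[
\phi(x)=(f|\ell)_{L^2(\R_+)}=\int_\R e^{ix\xi}|w(\xi)|^2d\xi .
\]
The function $\phi$ is smooth, real and even. We claim that
\begin{equation}\label{ode}
\phi''+(\coth x)\,\phi'+\big(\omega^2-\kappa^2\tanh^2\tfrac x2\big)\phi=0\qquad(x\neq0).
\end{equation}
This is the classical Casimir equation for a matrix coefficient of the discrete series of $\mathfrak{sl}_2(\R)$. We derive it directly. Let
\[
A=-\partial_\rho\rho\partial_\rho+\frac{\alpha^2}{4\rho},\qquad B=\frac\rho4,\qquad D=\rho\partial_\rho+\frac12 .
\]
These operators preserve the span of the functions $\rho^{\alpha/2+n}e^{-b\rho}$ with $n\in\N$ and $b>0$. On this space $A$ and $B$ are symmetric, and
\begin{gather*}
(A+B)\ell=\kappa\ell,\qquad(A+e^{2x}B)f=\kappa e^xf,\\
4AB=-D^2-D+c,\qquad4BA=-D^2+D+c .
\end{gather*}
Write $\langle T\rangle=(Tf|\ell)$, so that $\langle D\rangle=\phi'$ and $\langle D^2\rangle=\phi''$. The two eigenvalue equations give
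\begin{align*}
\langle A\rangle+\langle B\rangle&=\kappa\phi,&\langle A\rangle+e^{2x}\langle B\rangle&=\kappa e^x\phi,\\
\langle AB\rangle+\langle B^2\rangle&=\kappa\langle B\rangle,&\langle BA\rangle+e^{2x}\langle B^2\rangle&=\kappa e^x\langle B\rangle .
\end{align*}
The first line gives $\langle B\rangle=\kappa\phi/(1+e^x)$. Eliminating $\langle B^2\rangle$ from the second line, we get
\[
(e^{2x}-1)(c\phi-\phi'')-(e^{2x}+1)\phi'=4\kappa^2e^x\,\frac{e^x-1}{e^x+1}\,\phi .
\]
Dividing by $e^{2x}-1$ gives \eqref{ode}. Letting $x\to0$ in \eqref{ode}, we obtain
\begin{equation}\label{mom}
\int\xi^2|w|^2d\xi=-\phi''(0)=\omega^2/2 .
\end{equation}
In particular $|\phi|\le1$ and $|\phi'|\le\omega$.

\medskip\noindent\emph{Step 2: non-concentration.}
Let $x_0=1/(2\omega_0)\le1$. We claim that
\begin{equation}\label{dec}
|\phi(x)|\lesssim(\omega x)^{-1/2}\qquad(0<x\le x_0).
\end{equation}
This is clear for $x\le1/\omega$, so assume $1/\omega<x\le x_0$. We use an energy argument of Sonine type. By \eqref{ode}, $y=(\sinh x)^{1/2}\phi$ solves $y''+Gy=0$, where
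\[
G(x)=\omega^2-\kappa^2\tanh^2\frac x2-\frac14+\frac1{4\sinh^2x}.
\]
The function $G$ decreases on $(0,\infty)$. By \eqref{ko}, $\kappa x_0\le\omega$, so $G\ge\frac34\omega^2-\frac14\ge\frac14\omega^2$ on $(0,x_0]$. The energy $E=(y')^2+Gy^2$ satisfies $E'=G'y^2\le0$. The bounds $|\phi|\le1$ and $|\phi'|\le\omega$ give $E(1/\omega)\lesssim\omega$. Hence $y^2\lesssim1/\omega$ on $[1/\omega,x_0]$, which is \eqref{dec}.

For $r\ge2\omega_0$, integration against the Fej\'er kernel and \eqref{dec} give
\begin{equation}\label{nonc}
\int_{-r}^r|w|^2d\xi\lesssim\int_\R\Big(\frac{\sin(\xi/2r)}{\xi/2r}\Big)^2|w|^2d\xi=r\int_\R(1-r|x|)_+\phi(x)\,dx\lesssim\Big(\frac r\omega\Big)^{1/2}.
\end{equation}

\medskip\noindent\emph{Step 3: conclusion.}
Let $j\le l$ and $r=2\omega_j^{4/5}\omega_l^{1/5}\ge2\omega_0$. Use \eqref{nonc} for $w_l$ on $\{|\xi|\le r\}$, and \eqref{mom} for $w_j$ on $\{|\xi|>r\}$. By the Cauchy--Schwarz inequality,
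\[
\int|w_j||w_l|\,d\xi\lesssim\Big(\frac r{\omega_l}\Big)^{1/4}+\frac{\omega_j}r\lesssim\Big(\frac{\omega_j}{\omega_l}\Big)^{1/5}\le\Big(\frac{2j+1}{2l+1}\Big)^{1/10}.
\]
Schur's test with the weights $(2j+1)^{-1/2}$ shows that the Gram matrix of the functions $(2j+1)^{-1/2}|w_j|$ is bounded on $\ell^2(\N)$. This is equivalent to Lemma \ref{key}. \qed

\section{The inhomogeneous case}\label{appB}

\subsection{Source terms in Theorems \ref{thS} and \ref{thW}}
The solution of $(S_\HH)$ with $u_0=0$ is $u(t)=-i\int_0^te^{i(t-t')\cL}f(t')\,dt'$. Hence
\[
|u(t)|\le\int_\R\big|e^{it\cL}\big(e^{-it'\cL}f(t')\big)\big|\,dt' .
\]
Minkowski's inequality and the free estimate bound the $L^\infty_sL^q_tL^p_Y$ norm of the right side by $C\|f\|_{L^1(\R,\dot H^\sigma)}$. The same argument applies to $(W_\HH)$, with the propagator $\cL^{-1/2}\sin((t-t')\sqrt\cL)$.

\subsection{Proof of Theorem \ref{thR}}
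Estimate \eqref{res} is scale invariant, so we may assume $|z|=1$. Write
\[
(\mu-z)^{-1}=m(\mu)+\widetilde m(\mu),\qquad m(\mu)=(\mu-z)^{-1}\mathbf 1_{[\frac12,\frac32]}(\mu).
\]
Then $|\widetilde m(\mu)|\le3/\mu$ for $\mu>0$, so $\widetilde m(\cL)$ maps $\dot H^{-1}$ into $\dot H^1$. By \eqref{tr2} with $p=2$, we have $\dot H^1\subset L^\infty_sL^2_Y$, and by duality $L^1_sL^2_Y\subset\dot H^{-1}$. This takes care of $\widetilde m$.

By Theorem \ref{thM} it remains to show that $[m]\lesssim1$. If $|z-1|\ge\frac14$, then $m$ is uniformly bounded and we are done. Otherwise write $z=\mu_0+i\e$ and $\mu=\mu_0+x$. The region $|x|>\frac14$ contributes $O(1)$. So we must bound, uniformly in $A,\xi\in\R$,
\[
\int_{-1/4}^{1/4}\frac{e^{i(Ax+\xi\psi(x))}}{x-i\e}\,dx,\qquad\psi(x)=\log\Big(1+\frac x{\mu_0}\Big)-\frac x{\mu_0}.
\]
Here $|\psi(x)|\lesssim x^2$ and $|\psi''|\approx1$. Let $\delta=\min(\frac14,|\xi|^{-1/2})$. If the region $\delta<|x|\le\frac14$ is not empty, van der Corput's lemma bounds its contribution by $C|\xi|^{-1/2}\delta^{-1}=C$. On $|x|\le\delta$, dropping $\xi\psi$ from the phase costs $O(|\xi|\delta^2)=O(1)$. What remains is
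\[
2i\int_0^\delta\Big(\frac{\sin Ax}x\,\frac{x^2}{x^2+\e^2}+\frac{\e\cos Ax}{x^2+\e^2}\Big)dx .
\]
The first term is bounded by the second mean value theorem. The second has integral at most $\pi/2$ in modulus. This proves \eqref{res}.

For \eqref{double}, Theorem \ref{thS} lets us assume $u_0=0$. By density we may take $f$ in the Schwartz class. For $\e>0$, let $u_\e$ and $f_\e$ be the products of $u$ and $f$ with $e^{-\e t}\mathbf 1_{t>0}$. Their Fourier transforms in time satisfy $\widehat u_\e(\tau)=(\cL-\tau+i\e)^{-1}\widehat f_\e(\tau)$. By Plancherel's formula, \eqref{res} and Minkowski's inequality,
\[
\|u_\e\|_{L^\infty_sL^2_tL^2_Y}\lesssim\|\widehat u_\e\|_{L^2_\tau L^\infty_sL^2_Y}\lesssim\|\widehat f_\e\|_{L^2_\tau L^1_sL^2_Y}\lesssim\|f\|_{L^1_sL^2_tL^2_Y}.
\]
Let $\e\to0$, and argue in the same way for $t<0$. \qed

\end{document}
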